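\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{Stochastic Connectivity Testing Is Hard to Approximate\\ Within Any Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Stochastic Connectivity Testing problem. Each edge of a given graph is dead with a known probability, independently of the others, and its state can be learned only by a query. The task is to decide whether the surviving edges connect the graph, using as few queries as possible in expectation. This is the graphic case of Matroid Basis Testing, which has a constant-factor approximation on partition matroids. For graphs, neither such an approximation nor NP-hardness was known. We settle both questions: the optimal expected cost is NP-hard to approximate within any constant factor, even with unit costs on simple series-parallel graphs. Moreover, for some $\gamma>0$, there is no polynomial-time $(\log m)^\gamma$-approximation on graphs with $m$ edges unless NP has randomized quasi-polynomial-time algorithms. In contrast, Diwan, Hellerstein, Khanna and Song showed that a greedy strategy is exactly optimal for finding the \emph{number} of components. Our proof takes a standard amortized accounting of queries, similar to one they use for upper bounds, extends it from edges to cuts, and applies it to a recursive construction.
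\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a network whose edges may have failed. Each edge $e$ is \emph{dead} with a known probability $p_e$ and \emph{alive} otherwise, independently of the other edges. We may query edges one at a time, choosing each query in light of the earlier answers. We must go on until we have found an alive spanning tree or a dead cut. The \emph{Stochastic Connectivity Testing} problem, or SCT, asks for a strategy that minimizes the expected number of queries.

SCT is the graphic case of the Matroid Basis Testing problem of Hellerstein, Plank and Schewior~\cite{HPS}, in which one decides whether the alive elements of a matroid contain a basis. Uniform matroids give the classical $k$-of-$n$ testing problem, which can be solved exactly. Hellerstein et al.\ gave a constant-factor approximation for partition matroids. They also showed that, in every matroid, a greedy strategy is optimal for finding an alive basis. They point to the graphic case as the global counterpart of $s$--$t$ connectivity testing, but their approximation does not cover it. To our knowledge, it has been open whether SCT has a constant-factor approximation, and even whether it is NP-hard.

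A recent result makes a positive answer look plausible. Diwan, Hellerstein, Khanna and Song~\cite{DHKS} study minimum spanning trees (MSTs) under random $0/1$ weights. They prove that querying in increasing order of $p_e$, skipping edges that have become loops, is an optimal way to determine the MST weight. Reading weight $1$ as dead, this is the problem of counting the components of the alive subgraph. SCT asks only whether that count is $1$. We show that this change makes the problem hard.

\begin{theorem}\label{thm:main}
The following hold for SCT with unit costs on simple series-parallel graphs with $m$ edges.
\begin{enumerate}
\item[(a)] For every constant $\alpha\ge1$, it is NP-hard to approximate the optimal expected cost within a factor $\alpha$. There is no polynomial-time $\alpha$-approximation algorithm, even a randomized one, unless $\mathrm{NP}=\mathrm{RP}$.
\item[(b)] There is a constant $\gamma>0$ for which no polynomial-time $(\log m)^\gamma$-approximation algorithm exists, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\operatorname{polylog} n})$.
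\end{enumerate}
\end{theorem}

Diwan et al.\ treat a strategy as a tree of deletions and contractions. They compare strategies by exchanging parallel edges, and by an amortization in which a query is charged on only one of its two outcomes. Our analysis uses a similar amortization. Applied to a multi-edge, it shows that unit costs can simulate arbitrary costs. Extended to sets of edges, it lets us charge each dead cut to the first query made in a chosen part of that cut. The reduction has three components, all analyzed in this way.

\vspace{2mm}
{\bf\noindent Gap amplification}~~
When edges are rarely dead, a search for a dead cut amounts to choosing edges that hit the candidate cuts. This covering problem gives only a small constant gap. We compose it with itself $t$ times, so that the cost grows like $2^t$ on yes-instances and like $(2+\delta)^t$ on no-instances. The danger is that a strategy may interleave its work on different subproblems and profit from partial information. We prevent this by replicating each subproblem until the relevant counts are concentrated.

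\vspace{2mm}
{\bf\noindent Check edges}~~
Cuts cannot represent an arbitrary hypergraph: on $k$ parallel paths, \emph{every} choice of one edge per path is a cut. We attach multi-edges whose probabilities encode an error-correcting code. The unwanted cuts remain, but they become expensive to verify.

\vspace{2mm}
{\bf\noindent Guards}~~
The last difficulty is specific to global connectivity. Two dead edges on the \emph{same} path also disconnect the graph, and such a cut can be far more likely to be dead than the intended ones. We give each path guard edges at its own scale of cost and probability. It is then cheap to find one dead guard per path, and expensive to find two on one path.

\subsection{Related work}

SCT is a Stochastic Boolean Function Evaluation problem; see \"Unl\"uyurt~\cite{Unluyurt} for a survey. Testing whether two specified vertices are connected is NP-hard~\cite{Fu,Guo}. That does not imply hardness of SCT, where a strategy may stop at any dead cut. Certification problems with correlated states are studied by Ghuge, Moondra and Singh~\cite{GMS}.

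Several of our ingredients have earlier sources. Charging the cost of a query to one of its outcomes is familiar from work on Pandora's box~\cite{KWW,Singla}. The link between evaluation with rare outcomes and covering problems is used by Allen et al.~\cite{Allen} for monotone DNF formulas. Measuring a partial strategy by its expected cost against its probability of success is the budget-in-expectation viewpoint of~\cite{HPS}. Our base instance is the set cover gadget of Lund and Yannakakis~\cite{LY}. Halperin and Krauthgamer~\cite{HK} composed covering instances recursively to obtain polylogarithmic hardness for Group Steiner Tree; our recursion and its analysis are different.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notation}

{\bf\noindent Miscellaneous.} Graphs may have parallel edges unless they are called simple. Probabilities $p_e$ are rationals in $(0,1)$. A set $B$ of edges is \emph{dead} if all its edges are, which happens with probability $p(B)=\prod_{e\in B}p_e$. Two routine proofs are given in the Appendix.

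\vspace{2mm}
{\bf\noindent Strategies.} Until the last step of the reduction, each edge has a query cost $c_e>0$. A \emph{strategy} is an adaptive querying procedure. It may be randomized and may stop at any time. We write $\cost$ for the total cost of its queries, and call the list of queries and answers its \emph{transcript}. It \emph{exposes} $B$ if it queries all edges of $B$ and finds them dead.

A strategy \emph{solves} SCT on $G$ if it stops only after finding an alive spanning tree or exposing a cut. The least expected cost of such a strategy is $\OPT(G)$; randomization does not lower it. An $\alpha$-approximation algorithm executes a solving strategy of expected cost at most $\alpha\OPT(G)$.

A strategy on a graph induces a strategy on any subgraph: the states of the other edges are treated as internal randomness, and queries to them are not counted. The same is true after conditioning on states outside the subgraph. We use this repeatedly.

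\vspace{2mm}
{\bf\noindent Series-parallel graphs.} These are built from single edges by series and parallel composition. Each has two distinguished vertices, its \emph{poles}.

\subsection{Amortization and multi-edges}

The following lemma extends a standard identity, which is also behind the amortization in~\cite{DHKS}, from one edge to a set.

\begin{lemma}\label{lem:amort}
Fix a strategy and edge sets $B\subseteq K$. Let $I$ be the indicator that some edge of $B$ is queried. Let $Z\ge0$ be determined by the strategy's random bits, its transcript, and the states of the edges outside $K$. Then
\[
\E\big[Z(1-I)\,\one[B\text{ dead}]\big]=p(B)\,\E[Z(1-I)]
\qquad\text{and}\qquad
\E\big[I\,\one[B\text{ dead}]\big]=p(B)\,\E[I].
\]
\end{lemma}

\begin{proof}
Fix the random bits and the states outside $K$. The event that a given transcript occurs constrains only the edges queried in it. Conditioned on this event, the unqueried edges of $K$ therefore keep their product distribution. This gives the first identity. For the second, take $Z=1$ and subtract both sides from $p(B)$.
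\end{proof}

In particular, $\Pr[e\text{ is queried and alive}]=(1-p_e)\Pr[e\text{ is queried}]$. This lets a multi-edge stand in for an expensive edge.

\begin{lemma}\label{lem:unit}
Suppose that $c_e\ge2$ and $p_e\le1/2$ for every edge $e$ of $G$. We can replace each $e$ by at most $c_e\ln(1/p_e)+1$ parallel unit-cost edges, which are all dead with probability $p_e$, so that the resulting graph $G'$ satisfies $\OPT(G)/2\le\OPT(G')\le\OPT(G)$.
\end{lemma}

\begin{proof}
Let $L$ be the least integer with $(1-1/c_e)^L\le p_e$. Replace $e$ by a multi-edge $B_e$ with $L$ edges. Of these, $L-1$ are dead with probability $1-1/c_e$, and the last is dead with probability $p_e/(1-1/c_e)^{L-1}$. Then $p(B_e)=p_e$, and every edge of $B_e$ is alive with probability at most $1/c_e$.

A query to $e$ can be simulated by scanning $B_e$ in order until an alive edge appears. This takes at most $\sum_{i\ge0}(1-1/c_e)^i=c_e$ queries in expectation, so $\OPT(G')\le\OPT(G)$.

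Conversely, take a strategy solving $G'$. For each $e$, privately draw a pattern $\xi_e$ of states for $B_e$, conditioned on containing an alive edge. Pretend that $B_e$ has pattern $\xi_e$ if $e$ is alive, and that $B_e$ is dead otherwise. This gives the correct distribution on $G'$. A query to an edge that is dead in $\xi_e$ can be answered for free. For any other query in $B_e$, we query $e$, unless we already have, and report its state.

If the simulated strategy finds an alive edge of $B_e$, then we have found $e$ alive. If it exposes $B_e$, then we have found $e$ dead. Hence the simulation solves $G$. By Lemma~\ref{lem:amort}, applied in $G$ and in $G'$,
\[
(1-p_e)\Pr[e\text{ is queried}]=\Pr[\text{an alive edge of }B_e\text{ is found}]\le\frac{\E[\text{number of queries in }B_e]}{c_e}.
\]
Multiplying by $2c_e$ and summing over $e$ gives $\OPT(G)\le2\OPT(G')$.
\end{proof}

\subsection{Hypergraphs}

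A hypergraph $(V,\cH)$ is \emph{$k$-partite} if $V=V_1\sqcup\dots\sqcup V_k$ and each hyperedge has exactly one vertex in each part. For $X\subseteq V$, let $\cov(X)$ be the fraction of hyperedges that meet $X$. Throughout, $\delta=2^{-11}$. The next lemma is proved in Appendix~\ref{app:base}.

\begin{lemma}\label{lem:base}
There are a constant $k\ge3$ and a polynomial-time algorithm that maps a 3-CNF formula $\varphi$ to a $k$-partite hypergraph $(V,\cH)$ and a positive integer $s\le|\cH|$ such that:
\begin{enumerate}
\item[(1)] each vertex of $V_k$ lies in exactly one hyperedge;
\item[(2)] $\cov(X)\le|X|/s$ for all $X\subseteq V$;
\item[(3)] if $\varphi$ is satisfiable, then some set of $s$ vertices meets every hyperedge;
\item[(4)] if $\varphi$ is unsatisfiable, then $(2+2\delta)\cov(X)\le1+|X|/s$ for all $X\subseteq V$.
\end{enumerate}
We may assume that $|V|$ exceeds the length of $\varphi$ and any fixed constant.
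\end{lemma}

Fix this hypergraph and an integer $t\ge1$, and set
\[
n=|V|,\qquad h=|\cH|,\qquad N=4h\,n^{(k+1)^t}.
\]
We assume throughout that $n$ exceeds a sufficiently large absolute constant, independent of $t$. In particular, $k+1$, $s$, $h$, $n$ and $3^t$ are all at most $N$.

\section{Recursive gadgets and their query cost}\label{sec:gadgets}

\subsection{Definition of the gadgets $U_j(w)$}

Call $w>0$ \emph{admissible} if $w\le N^{-8}$ and $1/w$ is an integer multiple of $h$. For admissible $w$ and $0\le j\le t$ we define a series-parallel graph $U_j(w)$, called a \emph{gadget of depth $j$}. We also define its \emph{pole cuts}, and single out some of them as \emph{legal}. The \emph{mass} $\mu$ of a gadget is the expected number of dead legal cuts. Informally, $w$ is the value of finding one.

\begin{definition}
$U_0(w)$ is a single edge of cost $w^2$ that is dead with probability $w$. This edge is its only pole cut, and it is legal. For $j\ge1$, let
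\[
\pi_i=w^{3\cdot2^{k-i}}\quad(1\le i\le k),\qquad \pi=\pi_1\cdots\pi_k,\qquad b=hw^k\pi,\qquad w'=b/s .
\]
Let $\mu'$ be the mass of $U_{j-1}(w')$, and let $\Delta=w/\mu'$. Then $U_j(w)$ is the parallel composition of a \emph{gate} and $k$ \emph{lines}.
\begin{itemize}
\item The gate $\Gamma$ is a copy of $U_{j-1}(wb)$.
\item Line $i$ is a series composition of \emph{links}. It has $\Delta$ links with \emph{label} $u$ for each $u\in V_i$.
\item A link on line $i$ is the parallel composition of a \emph{cell} and a \emph{guard}. The cell is a copy of $U_{j-1}(w')$. The guard is an edge of cost $\pi_i^2/w$ that is dead with probability $\pi_i$.
\end{itemize}
A pole cut of $U_j(w)$ \emph{uses} one link on each line. It consists of the guards of these $k$ links, a pole cut of each of their cells, and a pole cut of the gate. It is legal if these $k+1$ smaller pole cuts are legal and the $k$ labels form a hyperedge.
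\end{definition}

Write $\mu_\Gamma$ for the mass of the gate. Directly from the definition,
\begin{equation}\label{eq:params}
\mu=\mu_\Gamma\cdot h(\Delta\mu')^k\pi=b\mu_\Gamma,\qquad \pi_i=w^3\pi_{i+1}\cdots\pi_k,\qquad w'\le b\le w^5 .
\end{equation}
Since $1/b$ is an integer multiple of $1/w$, both $wb$ and $w'$ are admissible. By induction, $1/\mu$ is an integer multiple of $1/w$ for every gadget $U_j(w)$. Hence $\Delta$ is an integer.

\subsection{Counting dead cuts}

Let $Y$ be the number of dead legal cuts of a gadget, so that $\E[Y]=\mu$. We first show that a dead pole cut is usually the only one.

\begin{lemma}\label{lem:count}
The following hold in $U_j(w)$.
\begin{enumerate}
\item[(i)] The expected number of dead pole cuts is at most $N\mu$.
\item[(ii)] Given that a particular pole cut is dead, the expected number of other dead pole cuts is at most $\sqrt w$.
\end{enumerate}
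Consequently $\E[Y(Y-1)]\le\sqrt w\,\mu$, $\E[Y^2]\le2\mu$, and $\Pr[Y\ge1]\ge\mu/2$.
\end{lemma}

\begin{proof}
Both parts are trivial for $j=0$, and we use induction. The number of dead pole cuts is a product of $k+1$ independent factors. One counts the dead pole cuts of the gate. The factor for a line counts the dead pole cuts in those of its cells whose guard is dead.

For (i), we prove the bound $J_j\mu$, where $J_j=n^{(k+1)^j-1}\le N$. The gate's factor has mean at most $J_{j-1}\mu_\Gamma$. The factor for line $i$ has mean at most $nJ_{j-1}w\pi_i$. The product is at most $n^kJ_{j-1}^{k+1}\mu=J_j\mu$.

For (ii), the factors stay independent under the conditioning. The gate's factor has mean at most $1+\sqrt{wb}\le1+w$. On each line, the link used by the given cut contributes at most $1+\sqrt{w'}\le1+w$. By (i), the other links contribute at most $nNw$ in total. The product is at most
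\[
(1+2N^2w)^{k+1}\le1+4N^3w\le1+\sqrt w .
\]
The moment bounds follow from (ii), and $\Pr[Y\ge1]\ge\E[Y]^2/\E[Y^2]$.
\end{proof}

Next we specify the part of a gadget to which dead cuts will be charged. The \emph{core} of $U_0(w)$ is its edge. For $j\ge1$, the core of $U_j(w)$ consists of the guards on its $k$ lines and the cores of its cells. It contains no edge of the gate. For a legal cut $C$, define the random variables
\[
\omega_C=\Pr[C\text{ is dead}\mid\text{the states of the edges outside the core}],\qquad W=\sum_{C\text{ legal}}\omega_C .
\]
Thus $\E[W]=\mu$. Note that $W$ does not depend on any strategy.

A subscript $\Gamma$ on a quantity refers to the gate, regarded as a gadget with its own core. A subscript $a$ refers in the same way to the cell of a link $a$. For $j\ge1$, $u\in V$ and $f\in\cH$, put
\[
W_u=\sum_{a\text{ with label }u}W_a,\qquad Z_f=\prod_{u\in f}\frac{W_u}{w}.
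\]
The variables $W_u$ are independent of each other and of the gate. They have mean $w$, and
\begin{equation}\label{eq:W}
W=b\,Y_\Gamma\cdot\frac1h\sum_{f\in\cH}Z_f .
\end{equation}

\begin{lemma}\label{lem:conc}
In $U_j(w)$ we have $\E[W^2]\le w\mu$. If $j\ge1$, then also $\E|W_u/w-1|\le w^2$ and $\E|Z_f-1|\le w$ for all $u$ and $f$.
\end{lemma}

\begin{proof}
For $j=0$ we have $W=w=\mu$. For $j\ge1$, induction gives
\[
\operatorname{Var}(W_u/w)\le\Delta w'\mu'/w^2=w'/w\le w^4 .
\]
Hence $\operatorname{Var}(Z_f)\le(1+w^4)^k-1\le w^2$. The two deviation bounds follow by Cauchy--Schwarz. By \eqref{eq:W}, convexity and Lemma~\ref{lem:count}, $\E[W^2]\le b^2\cdot2\mu_\Gamma\cdot2=4b\mu\le w\mu$.
\end{proof}

\subsection{The satisfiable case}

\begin{lemma}\label{lem:yes}
Suppose $\varphi$ is satisfiable. There is a strategy on $U_j(w)$ that exposes a legal cut whenever $Y\ge1$, and whose expected cost is at most $(2+1/N)^j\mu w\le2^{j+1}\mu w$.
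\end{lemma}

\begin{proof}
For $j=0$, query the edge. For $j\ge1$, let $X$ be a set of $s$ vertices meeting every hyperedge, and proceed as follows.

\vspace{2mm}
{\bf\noindent Search($U_j(w)$):}
\begin{enumerate}
\item Run Search on the gate. Stop if it finds no dead legal cut.
\item Run Search on the cells of all links with label in $X$. Stop if none has a dead legal cut.
\item Run Search on the remaining cells.
\item Consider each choice of $k$ links whose labels form a hyperedge and whose cells all have dead legal cuts. Scan their guards in the order of the lines $1,\dots,k$, until one is alive. If all are dead, report the resulting legal cut and stop.
\end{enumerate}
Since $X$ meets every hyperedge, Search reports a cut whenever $Y\ge1$.

Let $r=(2+1/N)^{j-1}$. Step~1 has expected cost at most $r\mu_\Gamma wb=r\mu w$. Searching all cells with one given label costs at most $\Delta r\mu'w'=rwb/s$ in expectation. Step~2 is reached with probability at most $\mu_\Gamma$, so it contributes at most $r\mu w$. Step~3 is reached with probability at most $\mu_\Gamma sw$, so it contributes at most $nw\cdot r\mu w$.

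The expected number of choices in Step~4 is at most $\mu_\Gamma hw^k$. By \eqref{eq:params}, each scan has expected cost at most
\[
\sum_{i=1}^k\pi_1\cdots\pi_{i-1}\cdot\frac{\pi_i^2}{w}=kw^2\pi .
\]
So Step~4 contributes at most $kw\cdot\mu w$. The total is at most $(2+nw+kw)r\mu w\le(2+1/N)r\mu w$.
\end{proof}

\subsection{The unsatisfiable case}

Fix a strategy on a gadget. A legal cut is \emph{touched} if at least one of its core edges is queried. Write $Y=Y^++Y^-$, where $Y^+$ counts the dead legal cuts that are touched. Let $T$ be the sum of $\omega_C$ over all touched legal cuts.

We apply Lemma~\ref{lem:amort} with $K$ equal to the core and $B=C\cap K$, multiplying $Z$ by the indicator that $C\setminus K$ is dead. Summing over legal $C$ gives $\E[Y^-Z]=\E[(W-T)Z]$. Since $\E[Y]=\E[W]$, it follows that
\begin{equation}\label{eq:touch}
\E[Y^+]=\E[T]\qquad\text{and}\qquad\E[Y^-Z]\le\E[WZ]
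\end{equation}
for every $Z\ge0$ determined by the random bits, the transcript, and the states outside the core.

The next lemma is the main step of the proof. It says that even touching dead legal cuts is expensive.

\begin{lemma}\label{lem:no}
Suppose $\varphi$ is unsatisfiable. Every strategy on $U_j(w)$ satisfies
\[
\E[T]\le\frac{\E[\cost]}{(2+\delta)^j\,w}+5w\mu .
\]
\end{lemma}

\begin{proof}
For $j=0$ we have $T=\cost/w$. Let $j\ge1$, assume the lemma for depth $j-1$, and put $\rho=(2+\delta)^{j-1}\le N$. Write $\cost=\cost_\Gamma+\cost_L$, where the two terms are the amounts spent in the gate and on the lines. Let $\cG$ denote the states of all edges of the gate.

\paragraph{Step 1: the touched fraction of each label.}
Let $I_a$ be the indicator that the guard of link $a$ is queried. For $u\in V$, define
\[
T_u=\sum_{a\text{ with label }u}\big((1-I_a)T_a+I_aW_a\big),\qquad x_u=T_u/W_u\in[0,1],
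\]
with $x_u=0$ if $W_u=0$. The summand for $a$ is at most $T_a+I_a+W_a^2$. We bound these three terms in turn.

Conditioned on $\cG$, the strategy induces a strategy on each cell, and the induction hypothesis bounds $\E[T_a\mid\cG]$. Each guard costs at least $\pi_1^2/w=w^2\pi$. This is at least $\rho w'$, because $k\ge3$ and $\rho hw\le1$. Finally, $\E[W_a^2]\le w'\mu'$ by Lemma~\ref{lem:conc}. Writing $\cost_u$ for the amount spent on links with label $u$, and using $\Delta\mu'=w$, we obtain
\[
\E[T_u\mid\cG]\le\frac{\E[\cost_u\mid\cG]}{\rho w'}+6w'w .
\]
Let $S=\frac1s\sum_ux_u$. We have $x_u\le T_u/w+|W_u/w-1|$, $sw'=b$, and $n(6w'+w^2)\le w$. By Lemma~\ref{lem:conc},
\begin{equation}\label{eq:S}
\E[S\mid\cG]\le\frac{\E[\cost_L\mid\cG]}{\rho wb}+w .
\end{equation}

\paragraph{Step 2: passing to coverage.}
Let $F$ be the expected value of $\cov(X)$ when each $u$ is placed in $X$ independently with probability $x_u$. That is,
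\[
F=\frac1h\sum_{f\in\cH}\Big(1-\prod_{u\in f}(1-x_u)\Big).
\]
By Lemma~\ref{lem:base}, on every outcome,
\begin{equation}\label{eq:F}
F\le\min\{1,S\}\qquad\text{and}\qquad(2+2\delta)F\le1+S .
\end{equation}
A legal cut is untouched exactly when, in each of the $k$ links it uses, the guard is unqueried and the cut of the cell is untouched. So $W-T$ is given by the formula \eqref{eq:W} with each $W_u$ replaced by $W_u-T_u=(1-x_u)W_u$. Hence
\[
T=b\,Y_\Gamma\cdot\frac1h\sum_{f\in\cH}Z_f\Big(1-\prod_{u\in f}(1-x_u)\Big)\le b\,Y_\Gamma\Big(F+\frac1h\sum_{f\in\cH}|Z_f-1|\Big).
\]
Each $Z_f$ is independent of $Y_\Gamma$, so Lemma~\ref{lem:conc} gives
\begin{equation}\label{eq:T}
\E[T]/b\le\E[Y_\Gamma F]+w\mu_\Gamma .
\end{equation}

\paragraph{Step 3: paying for the gate.}
We bound $\E[Y_\Gamma F]$ using
\[
Y_\Gamma\le Y_\Gamma(Y_\Gamma-1)+Y_\Gamma^-+\one[Y_\Gamma^+\ge1].
\]
For the first term, $F\le1$ and Lemma~\ref{lem:count} give $\E[Y_\Gamma(Y_\Gamma-1)F]\le\sqrt{wb}\,\mu_\Gamma\le w\mu_\Gamma$.

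For the second term, $F$ is determined by the transcript and the states outside the gate. So \eqref{eq:touch}, applied to the gate, gives $\E[Y_\Gamma^-F]\le\E[W_\Gamma F]$. Now $W_\Gamma\le\min\{W_\Gamma,w\}+W_\Gamma^2/w$, and $W_\Gamma$ is determined by $\cG$. By \eqref{eq:F}, \eqref{eq:S} and Lemma~\ref{lem:conc},
\[
\E[Y_\Gamma^-F]\le\E\big[\min\{W_\Gamma,w\}\,S\big]+\frac{\E[W_\Gamma^2]}{w}\le w\cdot\frac{\E[\cost_L]}{\rho wb}+2w\mu_\Gamma .
\]

For the third term we use the second inequality of \eqref{eq:F}. We then apply \eqref{eq:touch} and the induction hypothesis to the gate, and \eqref{eq:S} to the lines:
\begin{align*}
(2+2\delta)\,\E\big[\one[Y_\Gamma^+\ge1]F\big]
&\le\E[Y_\Gamma^+]+\E\big[\one[Y_\Gamma\ge1]\,S\big]\\
&\le\frac{\E[\cost_\Gamma]}{\rho wb}+5wb\mu_\Gamma+\frac{\E[\cost_L]}{\rho wb}+w\mu_\Gamma
\ \le\ \frac{\E[\cost]}{\rho wb}+2w\mu_\Gamma .
\end{align*}
Substituting the three bounds into \eqref{eq:T} yields
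\[
\E[T]\le\Big(\frac1{2+2\delta}+w\Big)\frac{\E[\cost]}{\rho w}+5w\mu .
\]
Since $w\le\delta/5$, the factor in parentheses is at most $1/(2+\delta)$.
\end{proof}

\section{Making illegal cuts expensive}\label{sec:checks}

An illegal pole cut disconnects a gadget just as a legal one does. We now add edges that make illegal cuts costly to expose.

\subsection{Definition of the blocks}

Give each gadget nested in a gadget of depth $t$ an \emph{address}, which is a word over $\{0,\dots,k\}$. The outermost gadget has the empty address. If a gadget has address $\sigma$, then its gate has address $\sigma0$, and all cells on its line $i$ have address $\sigma i$.

Let $\nu$ be the number of addresses of length less than $t$. Unfolding the recursion, a pole cut uses $k$ links in exactly one gadget with each such address, and so uses $\kappa=k\nu$ links in all. It is legal iff at each of these addresses the $k$ labels form a hyperedge. Set
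\[
D=\lceil8\ln n\rceil,\qquad d=2D(k-1)\nu,\qquad A=16\kappa^23^t,\qquad \chi_\ell=A^{-2\kappa(d-\ell+1)-1}\quad(1\le\ell\le d).
\]
Since $n$ is large, $\kappa,d,A\le N$. Put $\chi=\chi_1$ and $w_0=\chi/N^8$, which is admissible. From now on $U=U_t(w_0)$, and $\mu$ is its mass.

Choose $n$ words in $\{0,1\}^D$ with pairwise Hamming distance at least $D/4$, one for each vertex of $V$. The Gilbert--Varshamov greedy method does this in time polynomial in $n$, because a ball of radius $D/4$ contains at most an $e^{-D/8}\le1/n$ fraction of all words. Let $\operatorname{code}(u)\in\{0,1\}^{2D}$ be the word of $u$ followed by its complement.

Divide $d$ coordinates into segments of length $2D$, one for each pair $(\sigma,i)$ with $|\sigma|<t$ and $1\le i<k$. Consider a link $a$ with label $u$ on a line of a gadget with address $\sigma$. Define $\beta(a)\in\{0,1\}^d$ to be zero, except as follows.
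\begin{itemize}
\item If $u\in V_i$ with $i<k$, then segment $(\sigma,i)$ is $\operatorname{code}(u)$.
\item If $u\in V_k$, let $(u_1,\dots,u_{k-1},u)$ be its hyperedge. For each $i<k$, segment $(\sigma,i)$ is the complement of $\operatorname{code}(u_i)$.
\end{itemize}
Let $\beta(C)$ be the sum of $\beta(a)$ over the $\kappa$ links used by a pole cut $C$. If $C$ is legal, then all entries of $\beta(C)$ equal $1$. If $C$ is illegal, then some segment is the sum of one code and the complement of a different code. In that case at least $D/4\ge d/(8\kappa)$ entries equal $2$.

\begin{definition}
A \emph{block} is obtained from $U$ by multiplying all costs by $N^8$, and then adding $d$ \emph{check edges} in parallel to the guard of every link $a$, at every depth. The check edge with \emph{index} $\ell$ has cost $\chi_\ell/(\kappa d)$. It is dead with probability
\[
A^{-(2+\beta_\ell(a)-\beta_{\ell+1}(a))},\qquad\text{where }\beta_{d+1}(a)=0 .
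\]
\end{definition}

For a pole cut $C$ of $U$, let $K_\ell(C)$ be the set of check edges of index at least $\ell$ on the links used by $C$. The exponents telescope, so
\begin{equation}\label{eq:tele}
p(K_\ell(C))=\chi_\ell\,A^{1-\beta_\ell(C)} .
\end{equation}
We call $C\cup K_1(C)$ a \emph{full cut}. Removing it separates the poles of the block. By Lemma~\ref{lem:count} and \eqref{eq:tele}, whether or not $\varphi$ is satisfiable,
\begin{equation}\label{eq:dead}
\Pr[\text{the block has a dead full cut}]\ge\Pr[Y\ge1]\cdot\chi\ge\mu\chi/2 .
\end{equation}

\subsection{The cost of exposing a full cut}

\begin{lemma}\label{lem:blockyes}
If $\varphi$ is satisfiable, some strategy on a block exposes a full cut with probability at least $\mu\chi/2$ and has expected cost at most $2^{t+2}\mu\chi$.
\end{lemma}

\begin{proof}
Run Search on $U$. Its expected cost is at most $N^8\cdot2^{t+1}\mu w_0=2^{t+1}\mu\chi$. It reports a legal cut $C$ with probability between $\mu/2$ and $\mu$. If it does, query $K_1(C)$ in increasing order of index until an alive edge appears. Index $\ell$ is reached with probability $\chi/\chi_\ell$, and its $\kappa$ edges cost $\chi_\ell/d$ in total. So the scan has expected cost at most $\chi$, and it exposes $K_1(C)$ with probability $\chi$.
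\end{proof}

\begin{lemma}\label{lem:illegal}
Let $C$ be an illegal pole cut. A strategy on the check edges exposes $K_1(C)$ with probability at most $\E[\cost]/3^t$.
\end{lemma}

\begin{proof}
Let $q$ be this probability, and let $I_\ell$ be the indicator that some edge of $K_\ell(C)$ is queried. The cost is at least that of the most expensive queried edge. Since $\chi_{\ell+1}\ge2\chi_\ell$, this gives
\[
\cost\ge\frac12\sum_{\ell=1}^d\frac{\chi_\ell}{\kappa d}\,I_\ell .
\]
By Lemma~\ref{lem:amort}, $q\le p(K_\ell(C))\,\E[I_\ell]$. By \eqref{eq:tele}, we thus have $\chi_\ell\E[I_\ell]\ge Aq$ whenever $\beta_\ell(C)=2$. There are at least $d/(8\kappa)$ such indices, so $\E[\cost]\ge Aq/(16\kappa^2)=3^tq$.
\end{proof}

\begin{lemma}\label{lem:blockno}
If $\varphi$ is unsatisfiable, every strategy on a block satisfies
\[
\Pr[\text{a full cut is exposed}]\le\frac{3\,\E[\cost]}{(2+\delta)^t}+\frac{\mu\chi}{N}.
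\]
\end{lemma}

\begin{proof}
We distinguish three ways in which $C\cup K_1(C)$ can be exposed.

\paragraph{Case 1: $C$ is legal.}
Truncate the strategy just before its first query to a check edge, and let $I$ indicate that there is such a query. The truncated strategy is a strategy on $U$; define $Y^+$, $Y^-$ and $T$ with respect to it. Its run and $I$ are independent of the check edges. By \eqref{eq:tele} and \eqref{eq:touch}, this case has probability at most
\[
\chi\big(\E[Y^+]+\E[Y^-I]\big)\le\chi\E[T]+\chi\E[WI].
\]
The costs in $U$ were multiplied by $\chi/w_0$, so Lemma~\ref{lem:no} gives $\chi\E[T]\le\E[\cost]/(2+\delta)^t+5w_0\mu\chi$. Every check edge costs at least $\chi/(\kappa d)$, and $WI\le\sqrt{w_0}\,I+W^2/\sqrt{w_0}$. By Lemma~\ref{lem:conc},
\[
\chi\E[WI]\le\sqrt{w_0}\,\kappa d\,\E[\cost]+\sqrt{w_0}\,\mu\chi\le N^{-2}\,\E[\cost]+N^{-4}\mu\chi .
\]

\paragraph{Case 2: $C$ is illegal and is the only dead pole cut of $U$.}
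Condition on the states of all edges of $U$. They determine whether such a cut $C$ exists and, if so, which cut it is. Applying Lemma~\ref{lem:illegal} and averaging, this case has probability at most $\E[\cost]/3^t$.

\paragraph{Case 3: $U$ has a dead pole cut other than $C$.}
By \eqref{eq:tele}, $p(K_1(C))\le A\chi$ for every pole cut $C$. By both parts of Lemma~\ref{lem:count}, this case has probability at most
\[
\sum_Cp(C)\cdot\sqrt{w_0}\cdot A\chi\le NA\sqrt{w_0}\,\mu\chi\le N^{-2}\mu\chi .
\]

Adding the three bounds and using $(2+\delta)^t\le3^t\le N$ proves the lemma.
\end{proof}

\section{Hardness}\label{sec:hardness}

Let $G$ be the series composition of $M=N/(4\mu\chi)$ blocks; $M$ is an integer. By \eqref{eq:dead},
\begin{equation}\label{eq:conn}
\Pr[\text{the alive edges connect }G]\le(1-\mu\chi/2)^M\le e^{-N/8}.
\end{equation}
The following size bound is proved in Appendix~\ref{app:size}.

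\begin{lemma}\label{lem:size}
There is an absolute constant $c$ such that, for $R=n^{c^t}$, the graph $G$ has at most $R$ edges, and all its probabilities and costs are ratios of positive integers at most $R$. It can be constructed in time polynomial in $R$.
\end{lemma}

Since $N\ge n^{t+1}$ and $n$ is large, we have $e^{N/8}\ge R^{10}$.

\subsection{Cuts that do not separate the poles}

Call a link \emph{weak} if its cell has a dead pole cut. Say that a strategy finds a \emph{double break} if it exposes the guards of two weak links on one line, in any gadget of any block.

\begin{lemma}\label{lem:structure}
A strategy that exposes a cut of $G$ either exposes a full cut of some block or finds a double break.
\end{lemma}

\begin{proof}
Color the vertices according to their side of the cut. Suppose the poles of a gadget have different colors. Then so do the poles of its gate, and the poles of at least one link on each line. By induction, the cut contains a pole cut of this gadget, together with the check edges of all links that it uses.

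Some block contains both colors. If its poles have different colors, the cut contains a full cut. Otherwise, choose a gadget of least depth that contains both colors and whose poles have the same color. Its depth is positive. By minimality its gate has only one color, so one of its cells contains both. By minimality again, the poles of this cell have different colors. The two ends of the cell's line have the same color, so a second link on that line also has differently colored poles. Both links are weak by the first paragraph, and both guards lie in the cut.
\end{proof}

\begin{lemma}\label{lem:guards}
Every strategy on $G$ finds a double break with probability at most $\E[\cost]/N+1/8$.
\end{lemma}

\begin{proof}
Consider line $i$ of a gadget with parameter $w\le w_0$. Its links are weak independently. By Lemma~\ref{lem:count}(i), the expected number of weak links is at most $nNw\le1$. So the line has more than $N$ weak links with probability at most $1/N!$. There are at most $R$ lines, and $R/N!\le1/8$.

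Now condition on the states of the cells of this line, and suppose that at most $N$ of its links are weak. By Lemma~\ref{lem:amort}, two given guards $g,g'$ on the line are both exposed with probability at most $\pi_i^2(\Pr[g\text{ is queried}]+\Pr[g'\text{ is queried}])$. Summing over pairs of weak links, a double break is found on this line with probability at most
\[
N\pi_i^2\sum_g\Pr[g\text{ is queried}].
\]
Each guard on the line costs at least $\pi_i^2/w$. The bound is therefore at most $Nw\le1/N$ times the expected amount spent on these guards. Average over the conditioning and sum over all lines.
\end{proof}

\subsection{The gap}

\begin{proposition}\label{prop:gap}
If $\varphi$ is satisfiable, then $\OPT(G)\le2^{t+3}+1$. If $\varphi$ is unsatisfiable, then $\OPT(G)\ge(2+\delta)^t/8$.
\end{proposition}

\begin{proof}
Suppose $\varphi$ is satisfiable. Run the strategy of Lemma~\ref{lem:blockyes} on one block after another until it succeeds. The expected number of blocks tried is at most $2/(\mu\chi)$, so the expected cost is at most $2^{t+3}$. If all $M$ attempts fail, query every remaining edge. This adds at most $e^{-N/8}R^2\le1$ to the expected cost.

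Suppose $\varphi$ is unsatisfiable, and take a strategy solving $G$. By \eqref{eq:conn}, it exposes a cut with probability at least $7/8$. Apply Lemma~\ref{lem:blockno} to the strategy that it induces on each block. Together with Lemmas~\ref{lem:structure} and~\ref{lem:guards}, this gives
\[
\frac78\le\frac{3\,\E[\cost]}{(2+\delta)^t}+\frac{M\mu\chi}{N}+\frac{\E[\cost]}{N}+\frac18\le\frac{4\,\E[\cost]}{(2+\delta)^t}+\frac38 .
\]
Hence $\E[\cost]\ge(2+\delta)^t/8$.
\end{proof}

\subsection{Unit costs and simple graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every edge of $G$ has $p_e\le1/2$. Multiply all costs by $\Lambda=2R$, so that each is at least $2$, and apply Lemma~\ref{lem:unit}. We obtain a unit-cost graph $G'$ with $m'\le R^5$ edges, whose probabilities have bit length polynomial in $R$. The bound \eqref{eq:conn} also holds for $G'$.

Next, put each edge of $G'$ in series with a new unit-cost edge that is dead with probability $1/(2m')$. The resulting graph $G''$ is simple and series-parallel, and it has $m=2m'$ edges.

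All new edges are alive with probability at least $1/2$. Conditioned on this event, a strategy solving $G''$ solves $G'$. Thus $\OPT(G'')\ge\OPT(G')/2$. Conversely, a cut of $G'$ is also a cut of $G''$. So we can solve $G''$ by solving $G'$, and querying everything if no dead cut is found. Thus $\OPT(G'')\le\OPT(G')+me^{-N/8}\le\OPT(G')+1$.

Let $\tau=2^{t+4}\Lambda$ and $g_t=2^{-9}(1+\delta/2)^t$. By Proposition~\ref{prop:gap},
\begin{align*}
\varphi\text{ satisfiable}&\ \Longrightarrow\ \OPT(G'')\le\Lambda(2^{t+3}+1)+1\le\tau,\\
\varphi\text{ unsatisfiable}&\ \Longrightarrow\ \OPT(G'')\ge\Lambda(2+\delta)^t/32=g_t\tau .
\end{align*}
The reduction is deterministic and takes time $n^{2^{O(t)}}$.

Suppose we have a polynomial-time $\alpha$-approximation algorithm, where $\alpha+3\le g_t$. Its number of queries lies in $[0,m]$. By running it on $O(m^2)$ sampled realizations, we can estimate its expected cost to within $1\le\tau$, with probability at least $2/3$. That cost is at most $\alpha\tau$ if $\varphi$ is satisfiable and at least $(\alpha+3)\tau$ otherwise. So the estimate decides satisfiability.

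For (a), choose a constant $t$ with $g_t\ge\alpha+3$. The reduction then runs in polynomial time, which proves NP-hardness. An $\alpha$-approximation algorithm would give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.

For (b), choose $t=\lceil\log_2\log_2n\rceil$. The reduction runs in time $2^{\operatorname{polylog}n}$. There are constants $c_1,c_2>0$ such that $\log m\le(\log n)^{c_1}$ and $g_t\ge(\log n)^{c_2}$ for large $n$. With $\gamma=c_2/(2c_1)$, we have $(\log m)^\gamma+3\le g_t$ for large $n$, as required.
\end{proof}

\section{Open problems}

The exponent $\gamma$ given by our proof is very small, and we prove no matching upper bound. Two questions seem most natural: (1) whether SCT has a polynomial-time approximation with a polylogarithmic factor, and (2) whether a constant factor is possible when all $p_e$ are equal. For MST identification, equal probabilities make the order of the queries irrelevant~\cite{DHKS}. Our reduction depends on probabilities at many different scales, and says nothing about that case.

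\appendix

\section{Deferred proof for the base hypergraph}\label{app:base}

A \emph{Label Cover} instance consists of a bipartite graph with sides $L_1,L_2$, disjoint alphabets $\Sigma_1,\Sigma_2$, and a map $\psi_{xy}:\Sigma_1\to\Sigma_2$ for each edge $xy$. An assignment gives each vertex of $L_i$ a symbol of $\Sigma_i$. It satisfies $xy$ if $\psi_{xy}$ maps the symbol of $x$ to the symbol of $y$. We use the following consequence of the PCP theorem~\cite{ALMSS} and parallel repetition~\cite{Raz}, in the regular form obtained from~\cite{Feige}.

\begin{theorem}
For every $\eta>0$ there are fixed alphabets and a polynomial-time reduction from 3SAT to Label Cover on biregular graphs with the following property. If the formula is satisfiable, some assignment satisfies every edge. Otherwise, every assignment satisfies at most an $\eta$ fraction of the edges.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
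Take $\eta=1/64$. Replacing every vertex on one side by the same number of clones preserves biregularity and the optimal fraction of satisfied edges. So we may assume that $|L_1|=|L_2|$ and that this number is as large as required. Let $s=2|L_1|$ and $k=|\Sigma_1|+|\Sigma_2|+1$.

Index the first $k-1$ parts by the symbols. For $x\in L_i$ and $\theta\in\Sigma_i$, put a vertex $(x,\theta)$ in part $\theta$. For each edge $xy$ and each $z\in\{0,1\}^{\Sigma_2}$, create a hyperedge containing
\[
\{(x,\theta):z_{\psi_{xy}(\theta)}=0\}\ \cup\ \{(y,\theta):z_\theta=1\}.
\]
This set is nonempty and has at most one vertex in each part. Complete it by adding a new \emph{private} vertex in each part that it misses. Part $V_k$ consists only of private vertices, which gives (1).

A vertex $(x,\theta)$ lies in exactly a $1/s$ fraction of the hyperedges. A private vertex lies in one hyperedge, and there are at least $s$ hyperedges. This gives (2). An assignment satisfying every edge defines $s$ vertices that meet every hyperedge, which gives (3).

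Property (4) is clear if $|X|>2s$. Suppose $|X|\le2s$. We claim that $\cov(X)\le1-2^{-10}$. Together with (2), this gives
\[
(2+2\delta)\cov(X)=(1+2^{-10})\cov(X)+\cov(X)\le1+|X|/s .
\]
To prove the claim, replace each private vertex of $X$ by a non-private vertex of the same hyperedge. This does not decrease the coverage. Let $X_x=\{\theta:(x,\theta)\in X\}$. The average of $|X_x|+|X_y|$ over edges $xy$ is at most $4$. So at least half of the edges are \emph{light}, meaning that $|X_x|+|X_y|\le8$.

Assign to each vertex $x$ a uniformly random symbol of $X_x$, or an arbitrary symbol if $X_x$ is empty. A light edge with $\psi_{xy}(X_x)\cap X_y\ne\emptyset$ is satisfied with probability at least $1/16$. So at most a $16\eta=1/4$ fraction of all edges are of this kind. Hence at least a quarter of all edges are light and have $\psi_{xy}(X_x)\cap X_y=\emptyset$. For such an edge, at least a $2^{-8}$ fraction of the vectors $z$ equal $1$ on $\psi_{xy}(X_x)$ and $0$ on $X_y$. The corresponding hyperedges miss $X$, which proves the claim.
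\end{proof}

\section{Deferred proof for the size of the construction}\label{app:size}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Since $k$ is constant, we have $\kappa=2^{O(t)}$ and $\log A=O(t)$. Both $d$ and $\log N$ are at most $2^{O(t)}\log n$. Hence $\log(1/w_0)\le2^{O(t)}\log n$.

Let $c_0=k+3\cdot2^k$. In a gadget with parameter $w$, each of $wb$, $w'$ and $\pi_i$ is at least $w^{c_0}$. So every parameter and guard probability in $U$ is at least $w_*=w_0^{c_0^t}$, and $\log(1/w_*)\le2^{O(t)}\log n$. Every probability in $G$ is the reciprocal of an integer at most $1/w_*$. Every cost is $1$ or $N^8$ times the reciprocal of an integer at most $1/w_*^2$.

By \eqref{eq:params}, the product of mass and parameter is the same for a gadget and for its gate. Following gates down to depth $0$ shows that every mass is at least $w_*^2$. Hence $\Delta\le w_*^{-2}$ in every gadget, and $M\le Nw_*^{-3}$.

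Let $m_j$ be the largest number of edges, including check edges, in a gadget of depth $j$ that occurs in $G$. Then $m_0=1$ and $m_j\le m_{j-1}+nw_*^{-2}(m_{j-1}+d+1)$. So $G$ has at most
\[
M\big(n(d+3)w_*^{-2}\big)^t\le n^{2^{O(t)}}
\]
edges. The construction is explicit, so it takes time polynomial in this bound.
\end{proof}

\end{document}
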